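\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inte}{\mathop{\rm int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\overline{\alpha}}

\title{A short proof of the stability of the lower estimates\\
for the planar volume product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\R^2$ be a convex body with the origin in its interior, and let
$K^*$ be its polar. The area product $|K|\cdot|K^*|$ is at least $27/4$. It is
at least $8$ if $K$ is centrally symmetric, and at least $n^2\sin^2(\pi/n)$ if
$K$ has $n$-fold rotational symmetry. B\"or\"oczky, Makai, Meyer and Reisner
proved stability versions of these inequalities, of optimal order, for the body
and for the centre of polarity. We give one short elementary proof of all
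three, with smaller constants. Its main step bounds the normalized area product
from below by a product of four factors, each at least $1$. We also recover
their theorem on bodies between two regular $n$-gons, and their stability
version of Eggleston's inequality.
\end{abstract}

\section{Notations}

We work in $\R^2$, with origin $o$, scalar product $\langle\cdot,\cdot\rangle$
and norm $\|\cdot\|$. Area is denoted by $|\cdot|$, and convex hull by
$[\,\cdot\,]$. A convex body $K$ with $o\in\inte K$ has support function $h_K$,
polar $K^*=\{y:h_K(y)\le1\}$, and gauge
$\|x\|_K=\min\{t\ge0:x\in tK\}=h_{K^*}(x)$. The {\it volume product}
$|K|\cdot|K^*|$ is unchanged by invertible linear maps. For a regular $n$-gon
centred at $o$ it equals
$$
m_n:=n^2\sin^2(\pi/n);\qquad m_3=27/4,\quad m_4=8 .
$$

The Banach--Mazur distance $\delta_{BM}(K,L)$ is the least $\lambda\ge1$ such
that $K$ contains an affine copy $L'$ of $L$ and lies in a translate of
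$\lambda L'$. Requiring $L'$ to be similar to $L$ gives
$\delta^s_{BM}(K,L)\ge\delta_{BM}(K,L)$. The letters $P$, $T$, $R_n$ stand for
a parallelogram, a triangle and a regular $n$-gon.

For a finite sequence $t=(t_j)$, let $A(t)$ be its arithmetic mean and $V(t)$
its variance, i.e., the mean of the numbers $(t_j-A(t))^2$. For positive
sequences, $G(t)$ is the geometric mean. Besides $G\le A$, we use
\begin{gather}
G(s)+G(t)\le G(s+t), \label{super}\\
V(t)\le 2D^2\log\frac{A(t)}{G(t)}\qquad\text{if all } t_j\in(0,D]. \label{var}
\end{gather}
For (\ref{super}), apply $G\le A$ to $s_j/(s_j+t_j)$ and to $t_j/(s_j+t_j)$,
and add. For (\ref{var}), a variant of the inequality of Cartwright--Field
\cite{CF}, average the Taylor estimates
$\log t_j\le\log A+(t_j-A)/A-(t_j-A)^2/(2D^2)$, where $A=A(t)$.

\section{Introduction}

{\bf Lower bounds.}
Mahler \cite{Mah} proved that the planar volume product is at least $27/4$, and
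at least $8$ for symmetric bodies. The equality cases, beyond polygons, are due
to Meyer \cite{Me91} and Reisner \cite{R}, respectively. Short proofs in the
symmetric case can be found in Iriyeh--Shibata \cite{IS}, \S2, and Tointon
\cite{To}. In dimension three the corresponding problems were solved in
\cite{IS} and by Chen--Li--Xi--Xu \cite{CLXX}. The sharp bounds in all
dimensions, with their equality cases, have been announced by OpenAI \cite{OAI}.
For a survey, see \cite{FMZ}. Eggleston \cite{E} proved the related planar
inequality $|K|\cdot|((K-K)/2)^*|\ge6$; see also Aliev \cite{Al}.

{\bf Stability results.}
Local linear stability was proved by Nazarov--Petrov--Ryabogin--Zvavitch
\cite{NPRZ} at the cube, and by Kim--Reisner \cite{KR} at the simplex.
B\"or\"oczky--Hug \cite{BH} treated zonoids. In the plane, global estimates of
optimal order with explicit constants are due to
B\"or\"oczky--Makai--Meyer--Reisner \cite{BMMR}. Their estimate for triangles
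was recently applied to elliptic equations by Porricelli \cite{Po}. We know of
no other proof of these theorems.

The proof in \cite{BMMR} cuts $K$ and $K^*$ into mutually polar sectors, and
establishes an inequality and a stability lemma for a pair of sectors. It also
has to locate the Santal\'o point and to exclude, by numerical estimates made
separately for parallelograms and for triangles, that different sectors are
close to different extremal shapes. The centre of polarity is treated by a
perturbation estimate for the Santal\'o point, which uses the
Blaschke--Santal\'o inequality.

{\bf The present proof and its sources.}
From \cite{BMMR} we keep the initial position of $K$ between two regular
$n$-gons, and the use of the arithmetic-geometric mean inequality, which goes
back to Saint Raymond \cite{SR}. We compare $K$ with an inscribed and a
circumscribed $2n$-gon. This construction comes from Behrend \cite{Be}. It
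occurs, together with the quantity $\alpha(1-\alpha)$ used below, in
\cite{BMMR}, Lemmas 9 and 12; see also \cite{BBBH}. Bounding an area from below
by erecting a triangle on a chord is the device of Meyer \cite{Me86}.

The new point is to measure the vertices of the circumscribed polygon in the
gauge of $K$. The same numbers then bound the gain in $|K^*|$ from below, and the
area of that polygon from above (Lemma~\ref{polygon}). This gives the single
inequality (\ref{main}), valid for every position of $o$, and no stability lemma
for sectors is needed. A variance identity replaces the case distinctions. The
estimate for the centre is reduced to the case of a regular polygon. We use
neither the Santal\'o point nor any earlier inequality for the volume product.

\section{Main statements}

\begin{Thm}
\label{stab}
Let $K\subset\R^2$ be a convex body with $o\in\inte K$. Consider the following
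cases, in which a centre of symmetry need not be $o$:
\begin{itemize}
\item[\rm(a)] $K$ is centrally symmetric, and $n=4$;
\item[\rm(b)] $K$ is arbitrary, and $n=3$;
\item[\rm(c)] $K$ has $n$-fold rotational symmetry, where $n\ge3$.
\end{itemize}
Suppose that $|K|\cdot|K^*|\le(1+\eps)m_n$, where $\eps\ge0$. Then,
respectively,
$$
\delta_{BM}(K,P)\le1+64\eps,\quad
\delta_{BM}(K,T)\le1+144\eps,\quad
\delta^s_{BM}(K,R_n)\le1+16\eps .
$$
Further, let $R$ be any parallelogram, triangle or regular $n$-gon,
respectively, such that
$$
\lambda_1R+x\subset K\subset\lambda_2R+x,\qquad \lambda_2/\lambda_1\le1+C\eps,
$$
where $x\in\R^2$, $\lambda_1,\lambda_2>0$ and $C\ge2$. Take the Euclidean norm
that makes $\frac12(\lambda_1+\lambda_2)R+x$ a regular $n$-gon of diameter $1$.
Then the centre of this $n$-gon lies within $5\sqrt{C\eps}$ of $o$.
\end{Thm}

This contains Theorems 1, 2 and 5 of \cite{BMMR}. There the coefficients of
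$\eps$ are $200$, $900$, $18$, and for these values of $C$ the coefficients of
$\sqrt\eps$ are $336$, $917$, $263$. For the same $C$, our $5\sqrt C$ is at
most $71$, $150$, $22$. The orders $\eps$ and $\sqrt\eps$ cannot be improved,
by the examples in \cite{BMMR}, \S3.

On the way we obtain Theorem 3 of \cite{BMMR}.

\begin{Thm}
\label{between}
Let $K_i$, $K_o$ be regular $n$-gons with the same centre $z$, the vertices of
$K_i$ lying on the boundary of $K_o$. Every convex body $K$ with
$K_i\subset K\subset K_o$ and $o\in\inte K$ satisfies $|K|\cdot|K^*|\ge m_n$.
Equality holds exactly when $z=o$ and $K\in\{K_i,K_o\}$.
\end{Thm}

The last statement is Theorem 6 of \cite{BMMR}, with $72$ in place of $87$.

\begin{Thm}
\label{egg}
If a convex body $K\subset\R^2$ satisfies
$|K|\cdot|((K-K)/2)^*|\le6(1+\eps)$, where $\eps\ge0$, then
$\delta_{BM}(K,T)\le1+72\eps$.
\end{Thm}

\section{Proof of Theorem~\ref{between}}
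\label{secbetween}

All indices are cyclic.

\begin{Lem}
\label{polygon}
Let $K$ be a convex body with $o\in\inte K$. Let $w_1,\dots,w_N$ be unit
vectors in counterclockwise order, the angle $\theta_l$ from $w_l$ to $w_{l+1}$
lying in $(0,\pi)$. Let $Q$ be the polygon bounded by the supporting lines of
$K$ with these outer normals; sides of length $0$ are allowed. Let $p_l$ be its
vertex on the $l$-th and $(l+1)$-st lines, and put $h_l=h_K(w_l)$ and
$r_l=\|p_l\|_K\ge1$. Then
$$
|K^*|\ge\sum_{l=1}^N\frac{r_l\sin\theta_l}{2h_lh_{l+1}}
\qquad\text{and}\qquad
|Q|\le|K|\cdot\max_l\,r_lr_{l+1}.
$$
\end{Lem}

{\bf Proof.}
The points $q_l=w_l/h_l$ lie on the boundary of $K^*$. The triangle
$[o,q_l,q_{l+1}]\subset K^*$ has area $\sin\theta_l/(2h_lh_{l+1})$, and
$q_l,q_{l+1}$ lie on the line $\langle p_l,\cdot\rangle=1$. If $r_l>1$, take
$y\in K^*$ with $\langle p_l,y\rangle=r_l$. Then $y/r_l$ is an interior point
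of $K^*$ on this line, so it lies between $q_l$ and $q_{l+1}$. Hence the
quadrilateral $[o,q_l,y,q_{l+1}]\subset K^*$ lies in the angle spanned by
$w_l,w_{l+1}$, and its area is $r_l$ times that of the triangle. Summing over
these angles gives the first inequality.

The second one holds because the triangles $[o,p_l,p_{l+1}]$ tile $Q$, and $K$
contains their subtriangles $[o,p_l/r_l,p_{l+1}/r_{l+1}]$.
$\blacksquare$

\medskip

{\bf Proof of Theorem~\ref{between}.}
If $K_i=K_o$, replace $K_i$ by the polygon of the side midpoints of $K_o$. So
we may assume that $K_i\ne K_o$, and also that $K_i$ has circumradius $1$.
Label the vertices $x_j$ of $K_i$ and $y_j$ of $K_o$ counterclockwise, with
$x_j$ strictly between $y_j$ and $y_{j+1}$. Then $K_o$ consists of $K_i$ and
the $n$ congruent triangles $\Delta_j=[x_{j-1},y_j,x_j]$. Let $H$ be the height
of $\Delta_j$ over its base $[x_{j-1},x_j]$. Let $f_j$ be a point of
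$K\cap\Delta_j$ of greatest height, and write this height as $\alpha_jH$, where
$\alpha_j\in[0,1]$.

Let $u_j$ and $v_j$ be the outer unit normals of the sides $[x_{j-1},x_j]$ of
$K_i$ and $[y_j,y_{j+1}]$ of $K_o$. With $\rho_i,\rho_o$ the inradii of
$K_i,K_o$, we have
\begin{equation}
\label{ab}
a_j:=h_K(u_j)=\langle z,u_j\rangle+\rho_i+\alpha_jH,\qquad
b_j:=h_K(v_j)=\langle z,v_j\rangle+\rho_o .
\end{equation}
These numbers are positive. Since $\sum u_j=\sum v_j=o$, the terms containing
$z$ drop out of $A(a)$ and $A(b)$.

Let $I$ be the union of $K_i$ and the triangles $[x_{j-1},f_j,x_j]$. Let $Q$
and $r=(r_1,\dots,r_{2n})$ be given by Lemma~\ref{polygon} for the normals
$u_1,v_1,\dots,u_n,v_n$. Then $I\subset K\subset Q\subset K_o$. Of the area of
$\Delta_j$, the polygon $I$ covers the fraction $\alpha_j$, and $Q$ covers the
fraction $1-(1-\alpha_j)^2$. The sides of $K_i$ have length $2\sin(\pi/n)$.
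Therefore
\begin{equation}
\label{areas}
|I|=n\sin(\pi/n)\,A(a),\qquad
|Q|-|I|=|\Delta_1|\sum_{j=1}^n\alpha_j(1-\alpha_j).
\end{equation}

The unit vector $x_j-z$ bisects the angle between $u_j$ and $u_{j+1}$. Let
$\varphi\in(-\pi/n,\pi/n)$ be the angle from $x_j-z$ to $v_j$. Then the angles
$\theta_l$ are alternately $\pi/n+\varphi$ and $\pi/n-\varphi$, and
$\cos\varphi=\rho_o=A(b)$. Thus
$\sin\theta_1+\sin\theta_2=2\sin(\pi/n)A(b)$. Apply the arithmetic-geometric
mean inequality separately to the odd and to the even terms of the sum in
Lemma~\ref{polygon}. We get
$$
|K^*|\ge\frac{n\sin(\pi/n)A(b)}{G(a)G(b)}\cdot g,\qquad
g:=\frac{G(r_1,r_3,\dots)\sin\theta_1+G(r_2,r_4,\dots)\sin\theta_2}
{\sin\theta_1+\sin\theta_2}.
$$
Together with the formula for $|I|$, this gives
\begin{equation}
\label{main}
\boxed{\ \frac{|K|\cdot|K^*|}{m_n}\ \ge\
\frac{|K|}{|I|}\cdot g\cdot\frac{A(a)}{G(a)}\cdot\frac{A(b)}{G(b)}\ }
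\end{equation}
Each of the four factors is at least $1$, so $|K|\cdot|K^*|\ge m_n$.

If equality holds, all four factors equal $1$. The first two give $I=K=Q$, so
each $\alpha_j$ is $0$ or $1$, by (\ref{areas}). By (\ref{ab}), the fourth
gives $z=o$, and then the third shows that the $\alpha_j$ are equal. Hence
$K=K_i$ or $K=K_o$. The converse is clear.
$\blacksquare$

\section{Proofs of the stability theorems}

We first place $K$ as in \cite{BMMR}, \S3. In case (a) of Theorem~\ref{stab},
let $K_i\subset K$ be a parallelogram of largest area among those concentric
with $K$. In case (b), let $K_i\subset K$ be a triangle of largest area. In
both cases we make $K_i$ regular by a linear map. In case (c), let
$K_i\subset K$ be a regular $n$-gon concentric with $K$, with a vertex at a
point of $K$ farthest from the centre. In each case, by maximality, the line
through any vertex of $K_i$, parallel to the segment joining its two
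neighbours, supports $K$. These lines bound a regular $n$-gon $K_o\supset K$
whose side midpoints are the vertices of $K_i$.

Thus the notation of \S\ref{secbetween} applies, with $\varphi=0$. In
particular $\theta_1=\theta_2$, so $g\ge G(r)$. Put
$$
\sigma=\sin^2(\pi/n)\le3/4,\qquad \al=A(\alpha_1,\dots,\alpha_n),
$$
and let $k=2,3,1$ in the cases (a), (b), (c), respectively. Then
$n|\Delta_1|=\sigma|K_o|$, the number $k$ divides $n$, and
$\alpha_{j+k}=\alpha_j$.

\begin{Lem}
\label{distance}
In this position, $\delta^s_{BM}(K,R_n)\le1+8k\sigma\,\al(1-\al)$.
\end{Lem}

{\bf Proof.}
The statement is translation invariant, so let $z=o$. Then
$x_{j-1}+x_j=2(1-\sigma)y_j$, and $H/\rho_i=\sigma/(1-\sigma)\le4\sigma$. By
periodicity $\alpha_j\le k\al$, so (\ref{ab}) gives
$$
K_i\subset K\subset(1+4k\sigma\al)K_i .
$$
Next, fix $j$ and let $\beta=1-\alpha_j$; by periodicity $\beta\le k(1-\al)$.
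Write $f_j=(1-\beta)y_j+\mu x_{j-1}+\nu x_j$, with $\mu,\nu\ge0$ and
$\mu+\nu=\beta$. Then
$$
(1+\beta-2\sigma\beta)\,y_j=f_j+\nu x_{j-1}+\mu x_j\in(1+\beta)K .
$$
As $1+\beta-2\sigma\beta\ge1/2$, this gives $\|y_j\|_K\le1+4\sigma\beta$. Hence
$$
K\subset K_o\subset\bigl(1+4k\sigma(1-\al)\bigr)K .
$$
It remains to note that $\min\{\al,1-\al\}\le2\al(1-\al)$.
$\blacksquare$

\medskip

{\bf Proof of Theorem~\ref{stab}.}
{\bf 1.} {\it The body.}
In the cases (a) and (c) we may assume that $z=o$. Indeed, the function
$$
y\mapsto|(K-y)^*|=\frac12\int_{S^1}\bigl(h_K(u)-\langle y,u\rangle\bigr)^{-2}\,du
$$
on $\inte K$ is convex and invariant under the rotations preserving $K$, so it
is minimal at $z$. Now $r_{l+2k}=r_l$ in all three cases; in case (b) this is
trivial, since $k=n$. By (\ref{main}), the non-negative numbers
$$
\eps_1=\log\Bigl(\frac{|K|}{|I|}\,G(r)\Bigr),\qquad
\eps_2=\log\Bigl(\frac{A(a)}{G(a)}\cdot\frac{A(b)}{G(b)}\Bigr)
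$$
satisfy $\eps_1+\eps_2\le\eps$. We use them to bound the two terms on the right
of the identity
\begin{equation}
\label{split}
\sigma\,\al(1-\al)=\frac\sigma n\sum_{j=1}^n\alpha_j(1-\alpha_j)+\sigma V(\alpha).
\end{equation}

All $r_l$ are at least $1$, and any $2k$ consecutive ones have product
$G(r)^{2k}$. So Lemma~\ref{polygon} gives
$|Q|\le G(r)^{2k}|K|\le e^{2k\eps_1}|I|$. By (\ref{areas}), the first term in
(\ref{split}) equals
$$
\frac{|Q|-|I|}{|K_o|}\le1-\frac{|I|}{|Q|}\le2k\eps_1 .
$$

The second term vanishes in case (c). In the other cases put
$t_j=1+\alpha_j\in[1,2]$. In case (a) we have $\rho_i=H$, so $Ht_j=a_j$ by
(\ref{ab}). In case (b) we have $v_{j+1}=-u_j$ and $\rho_i+\rho_o=H$, so
\begin{equation}
\label{width}
Ht_j=a_j+b_{j+1}.
\end{equation}
Both $A(a)/G(a)$ and $A(b)/G(b)$ are at most $e^{\eps_2}$. Hence
$A(t)/G(t)\le e^{\eps_2}$, directly in case (a), and by (\ref{super}) in case
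(b). Now (\ref{var}) gives $V(\alpha)=V(t)\le8\eps_2$. In both cases
$\sigma=k/4$, so $\sigma V(\alpha)\le2k\eps_2$.

Thus $\sigma\,\al(1-\al)\le2k\eps$ in all cases, and Lemma~\ref{distance}
bounds the distance by $1+16k^2\eps$, as claimed.

{\bf 2.} {\it The centre of polarity.}
We return to the given origin. After a linear map, the norm in the statement is
the standard one. Let $\lambda=\lambda_2/\lambda_1\ge1$. The regular $n$-gon
$S=\lambda_2R+x$ has diameter $2\lambda/(\lambda+1)<2$, and $o\in\inte S$. Let
$c$ be its centre, $\rho$ its inradius, and $w_j$ its outer unit side normals.
The numbers $d_j=h_S(w_j)=\rho+\langle c,w_j\rangle$ lie in $(0,2)$, and
$A(d)=\rho$, $V(d)=\|c\|^2/2$. Further,
$$
|S|\cdot|S^*|=n\rho^2\tan(\pi/n)\sum_{j=1}^n\frac{\sin(2\pi/n)}{2d_jd_{j+1}}
\ge m_n\Bigl(\frac{A(d)}{G(d)}\Bigr)^2 .
$$
On the other hand, $|S|\le\lambda^2|K|$ and $S^*\subset K^*$, so
$|S|\cdot|S^*|\le\lambda^2(1+\eps)m_n$. By (\ref{var}) and $C\ge2$,
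$$
\|c\|^2\le16\log\frac{A(d)}{G(d)}\le16\log\lambda+8\eps\le20\,C\eps .
$$

Let $c'$ be the centre of $\lambda_1R+x$. This polygon is
$c'+\lambda^{-1}(S-c)$ and lies in $S$. Comparing support functions, we get
$c'-c\in(1-\lambda^{-1})(S-c)$, so
$\|c'-c\|\le2(\lambda-1)/(\lambda+1)\le\sqrt{\lambda-1}\le\sqrt{C\eps}$.
The centre in the statement is $(c+c')/2$, and its norm is at most
$(\sqrt{20}+1/2)\sqrt{C\eps}\le5\sqrt{C\eps}$.
$\blacksquare$

\medskip

The area estimate in the last proof is that of \cite{BMMR}, Lemma 12. Only the
passage to the distance, now made by Lemma~\ref{distance}, is different.

\medskip

{\bf Proof of Theorem~\ref{egg}.}
Place $K$ as in case (b), and let $L=(K-K)/2$. By (\ref{width}),
$h_L(\pm u_j)=H(1+\alpha_j)/2$. Lemma~\ref{polygon}, for $L$ and these six
normals, and the arithmetic-geometric mean inequality give
$|L^*|\ge6\sqrt3\,H^{-2}(1+\al)^{-2}$. Also
$|K|\ge|I|=(1+3\al)H^2/\sqrt3$. Hence
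$$
1+\eps\ge\frac{1+3\al}{(1+\al)^2}=1+\frac{\al(1-\al)}{(1+\al)^2},
$$
so $\al(1-\al)\le4\eps$. Lemma~\ref{distance}, where now $8k\sigma=18$,
completes the proof.
$\blacksquare$

\end{document}
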